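# Biduality and distance in o–O spaces from one convexity lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfekt proved that a Banach space defined by a big-O condition is, under an approximation hypothesis, the bidual of the corresponding little-o space, and he computed the distance to the little space. We derive both theorems, and the uniqueness of the predual, from one lemma whose proof uses a single convex combination of two points. The argument also shows that the canonical map is always an isometry, so Perfekt's two approximation hypotheses are equivalent.

## 1. Setting and statement

Scalars are real or complex. Let $X$ be a reflexive Banach space and $Y$ a Banach space. Let $\mathcal L$ be a family of bounded operators $X\to Y$, with a topology such that $L\mapsto Lx$ is continuous for each $x\in X$. Put

$$
\|x\|=\sup_{L\in\mathcal L}\|Lx\|_Y,\qquad M=\{x\in X:\|x\|<\infty\}.
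$$

As in [P1], we assume that $(M,\|\cdot\|)$ is a Banach space continuously contained in $X$. The norm of $X$ is always written $\|\cdot\|_X$. For $x\in M$ let

$$
\rho(x)=\limsup_{L\to\infty}\|Lx\|_Y:=\inf_{K\text{ compact}}\ \sup_{L\notin K}\|Lx\|_Y ,
$$

where $\sup\emptyset=0$. Then $\rho$ is a seminorm with $\rho\le\|\cdot\|$. The little space is the closed subspace

$$
M_0=\{x\in M:\rho(x)=0\}.
$$

Let $J:X^*\to M_0^*$ be the restriction map, which is bounded, and let $I=J^*:M_0^{**}\to X$. Thus

$$
x^*(Im)=m(Jx^*)\qquad(m\in M_0^{**},\ x^*\in X^*).\tag{1}
$$

By (1), $I$ is weak\*-to-weak continuous and acts as the identity on $M_0$.

Perfekt's two approximation hypotheses are the following.

**(A)** For each $x\in M$ there are $x_n\in M_0$ with $\|x_n-x\|_X\to0$ and $\sup_n\|x_n\|<\infty$.

**(B)** The same, with $\sup_n\|x_n\|\le\|x\|$.

**Theorem.**

1. *$I$ is an isometry of $M_0^{**}$ into $M$, and $J$ has dense range.*
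2. *If (A) holds, then $I$ maps onto $M$, and (B) holds. If in addition $M$ is dense in $X$, then $J$ is injective.*
3. *If (A) holds, then for every $x\in M$,*
$$\operatorname{dist}(x,M_0)=\limsup_{L\to\infty}\|Lx\|_Y .$$

For a Banach space $Z$, let $\pi:Z^{***}\to Z^*$ be the projection given by restriction to $Z$. Following [P1], $Z$ is a *strongly unique predual* if $\pi$ is the only contractive projection of $Z^{***}$ onto $Z^*$ with weak\*-closed kernel.

**Corollary.** *If (A) holds, then $M_0^*$ is the strongly unique predual of $M$. In fact, there is exactly one contractive projection of $M^{**}$ onto $M$.*

## 2. Earlier proofs and what is new

Perfekt [P1] assumes also that $X$ is separable, that $M$ is dense in $X$, and that $\mathcal L$ is $\sigma$-compact, locally compact and Hausdorff. Under (A) he proves that $J$ is injective with dense range, that $I$ is an isomorphism onto $M$, and that the distance formula holds. Under (B) he proves that $I$ is isometric and that the predual is strongly unique. His proofs use the representation of $C_0(\mathcal L,Y)^*$ by vector measures, a convergence theorem of Dobrakov, a comparison of two decompositions of third duals, and a criterion of Godefroy. In [P2] he shows, again with vector measures, that $M_0$ is an M-ideal in $M$ under (B). These results are applied in [DGPSS].

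The simplest earlier proof of biduality that I know is Werner's [W2, Theorem 3.1]. It assumes (B) and removes separability, $\sigma$-compactness and vector measures. Werner extends a functional from $M_0$ to $C_0(\mathcal L,Y)$ and multiplies it by cut-off functions. An inductive construction of disjointly supported functions shows that the cut-off functionals approximate it. He then constructs the inverse of $I$ and estimates its norm. A second induction gives the M-ideal property. The distance formula is not treated there.

The present paper contributes the following.

- **A simpler proof.** The isometry, the distance formula and the uniqueness of the predual each come from one application of the lemma in Section 3. We use no auxiliary function space, measures, cut-off functions or inductive constructions. The density of $J(X^*)$, the main step of both earlier biduality proofs, becomes a by-product.
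- **A stronger statement.** The isometry needs no approximation hypothesis, and (A) is equivalent to (B). Neither fact is stated in [P1], [P2] or [W2]. Local compactness is not needed either.

The idea of estimating convex combinations separately on and off a compact set is not new. It appears in [W2, Theorem 2.1], and it is related to the "basic inequality" of Axler, Berg, Jewell and Shields [ABJS]; see also [W1]. For little Lipschitz spaces, a self-improvement analogous to (A)$\Rightarrow$(B) is known; see Weaver [We].

Besides the Hahn–Banach theorem and the uniform boundedness principle, the proofs of the theorem and corollary use three textbook facts.

- *Mazur:* a convex set has the same weak and norm closures.
- *Goldstine:* the unit ball of a Banach space is weak\*-dense in that of its bidual.
- *Alaoglu:* the closed unit ball of a dual space is weak\*-compact.

Write $B$ and $B_0$ for the closed unit balls of $M$ and $M_0$. The set $B=\bigcap_L\{x\in X:\|Lx\|_Y\le1\}$ is convex and closed in $X$, hence weakly closed in $X$.

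## 3. The lemma

**Lemma.** *Let $S$ be a bounded convex subset of $M$, and let $x\in M$ lie in the weak closure of $S$ in $X$. Then*

$$
\inf_{z\in S}\|z\|\ \le\ \max\Big\{\|x\|,\ \sup_{z\in S}\rho(z)\Big\}.
$$

*Proof.* Let $d=\inf_S\|z\|$ and $C=\sup_S\|z\|$. Suppose, for a contradiction, that some $r$ satisfies $\max\{\|x\|,\sup_S\rho\}<r<d$. Choose first a small $t\in(0,1)$, and then $u\in S$ with $\|u\|$ close to $d$, so that

$$
(1-t)r+tC<d\qquad\text{and}\qquad(1-t)\|u\|+tr<d.\tag{2}
$$

Since $\rho(u)<r$, there is a compact set $K\subset\mathcal L$ with $\|Lu\|_Y\le r$ for all $L\notin K$.

The operators in $K$ are pointwise bounded by compactness, hence uniformly bounded. By Mazur's theorem, $x$ lies in the $\|\cdot\|_X$-closure of $S$. Since $\|x\|<r$, we can therefore choose $z\in S$ with $\|Lz\|_Y\le r$ for all $L\in K$.

The point $w=(1-t)u+tz$ belongs to $S$, and

$$
\|Lw\|_Y\le
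\begin{cases}
(1-t)\|u\|+tr,& L\in K,\\
(1-t)r+tC,& L\notin K.
\end{cases}
$$

By (2), $\|w\|<d$. This contradicts the definition of $d$. ∎

## 4. Proof of the theorem

**Part 1.** Let $m\in M_0^{**}$ and $x=Im$. By Goldstine's theorem, some net $(z_\alpha)$ in $\|m\|B_0$ converges weak\* to $m$. By (1), $z_\alpha\to x$ weakly in $X$. Since $B$ is weakly closed in $X$, we get $x\in M$ and $\|x\|\le\|m\|$.

Conversely, let $a<\|m\|$. Choose $\ell\in M_0^*$ with $\|\ell\|\le1$ and $\operatorname{Re}m(\ell)>a$. The bounded convex set

$$
S=\{z\in\|m\|B_0:\operatorname{Re}\ell(z)\ge a\}
$$

contains a tail of the net, so $x$ lies in its weak closure in $X$. Since $\rho=0$ on $S$, the lemma gives

$$
a\le\inf_S\|z\|\le\|x\|.
$$

Hence $\|Im\|=\|m\|$. In particular $J^*=I$ is injective, so $J$ has dense range by the Hahn–Banach theorem.

**Part 2.** Let $x\in M$ and take $(x_n)$ as in (A). By Alaoglu's theorem, $(x_n)$ has a weak\* cluster point $m\in M_0^{**}$, and (1) gives $Im=x$. So $I$ maps onto $M$.

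The proof of Part 1 shows that $x$ lies in the weak closure of $\|m\|B_0=\|x\|B_0$ in $X$. Mazur's theorem then gives (B).

If $Jx^*=0$, then by (1), $x^*$ vanishes on $I(M_0^{**})=M$. Thus $x^*=0$ when $M$ is dense in $X$.

**Part 3.** The seminorm $\rho$ is constant on $x+M_0$, and $\rho\le\|\cdot\|$. Hence $\rho(x)\le\operatorname{dist}(x,M_0)$.

Conversely, take $(x_n)$ as in (A), and let $S$ be the convex hull of the vectors $x-x_n$. Then $S$ is a bounded convex subset of $x+M_0$, and $0$ lies in its closure in $X$. The lemma, applied at the point $0$, gives

$$
\operatorname{dist}(x,M_0)\le\inf_S\|z\|\le\rho(x).\qquad∎
$$

## 5. Proof of the corollary

Let $Z=M_0^*$, and identify $Z^*$ with $M$ by the isometry $I$. Then $\pi$ is a contractive projection of $M^{**}$ onto $M$. By (1), the element $Jx^*$ of $Z\subset M^*$ is the functional $x^*|_M$. Thus every element of $\ker\pi$ annihilates $x^*|_M$ for all $x^*\in X^*$.

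Fix $\xi\in\ker\pi$ with $\|\xi\|\le1$. We claim that

$$
\|u+\xi\|\le1\qquad(u\in B_0).\tag{3}
$$

Let $a<\|u+\xi\|$, and choose $\varphi\in M^*$ with $\|\varphi\|\le1$ and $\operatorname{Re}(u+\xi)(\varphi)>a$. By Goldstine's theorem, some net in $u+B$ converges weak\* to $u+\xi$. Since $\xi$ annihilates each $x^*|_M$, this net converges to $u$ weakly in $X$. The bounded convex set

$$
S=\{z\in u+B:\operatorname{Re}\varphi(z)\ge a\}
$$

contains a tail of the net, and $\rho\le1$ on $S$. The lemma gives $a\le\max\{\|u\|,1\}=1$, proving (3).

Now let $P$ be any contractive projection of $M^{**}$ onto $M$. By (3), $B_0+P\xi\subset B$. Taking closures in $X$ and using (B), we obtain $B+P\xi\subset B$. Hence $nP\xi\in B$ for every $n\ge 1$, so $P\xi=0$. Thus $P$ vanishes on $\ker\pi$, and $P=P\pi=\pi$. ∎

## 6. Remark: the M-ideal property

The lemma also gives the main theorem of [P2], under (A). We use the three-ball criterion [HWW, Theorem I.2.2], as Werner does. It says that $M_0$ is an M-ideal in $M$ if and only if, for all $x\in B$, $y_1,y_2,y_3\in B_0$ and $\varepsilon>0$, some $z\in x+M_0$ satisfies $\|y_i+z\|\le1+\varepsilon$ for $i=1,2,3$.

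Choose a compact set $K$ off which $\|Ly_i\|_Y\le\varepsilon/2$ for each $i$. Take $(x_n)$ as in (A). After discarding finitely many terms, uniform boundedness gives $\|L(x-x_n)\|_Y\le\varepsilon$ for all $n$ and all $L\in K$. As in Part 3, some convex combination $z$ of the vectors $x-x_n$ has $\|z\|\le1+\varepsilon/2$. Then $\|L(y_i+z)\|_Y\le1+\varepsilon$ both on and off $K$, as required.

## References

[ABJS] S. Axler, I. D. Berg, N. Jewell, A. Shields, *Approximation by compact operators and the space $H^\infty+C$*, Ann. of Math. 109 (1979), 601–612.

[DGPSS] L. D'Onofrio, L. Greco, K.-M. Perfekt, C. Sbordone, R. Schiattarella, *Atomic decompositions, two stars theorems, and distances for the Bourgain–Brezis–Mironescu space and other big spaces*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020), 653–661.

[HWW] P. Harmand, D. Werner, W. Werner, *M-Ideals in Banach Spaces and Banach Algebras*, Lecture Notes in Math. 1547, Springer, 1993.

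[P1] K.-M. Perfekt, *Duality and distance formulas in spaces defined by means of oscillation*, Ark. Mat. 51 (2013), 345–361; arXiv:1110.6766.

[P2] K.-M. Perfekt, *On M-ideals and o–O type spaces*, Math. Scand. 121 (2017); arXiv:1412.5486.

[W1] D. Werner, *M-ideals and the "basic inequality"*, J. Approx. Theory 76 (1994), 21–30.

[W2] D. Werner, *The Perfekt theory of M-ideals*, Math. Scand. 128 (2022); arXiv:2105.02614.

[We] N. Weaver, *Lipschitz Algebras*, 2nd ed., World Scientific, 2018.

Descriptions and theorem numbers for [P1], [P2] and [W2] refer to the arXiv versions.
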